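# A short proof of Rouquier's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libedinsky and Williamson proved Rouquier's conjecture that the standard and costandard Rouquier complexes of any Coxeter system are orthogonal. We give a two-page proof. It uses no structure theory of Soergel bimodules: no Hom formula, support filtrations, light leaves or recollement. The representation only needs to be faithful, which is also a necessary condition.

## 1. The theorem and its earlier proofs

Let $(W,S)$ be a Coxeter system, with identity $e$ and length function $\ell$. For $s\in S$ we write $ys>y$ if $\ell(ys)>\ell(y)$, and $ys<y$ otherwise.

Let $V$ be a representation of $W$, over a field of characteristic $\ne2$, on which each $s\in S$ acts as a reflection. Choose $\alpha_s\in V^*$ with kernel $V^s$. Put $R=\operatorname{Sym}(V^*)$, with $V^*$ in degree 2, so that $R=R^s\oplus R^s\alpha_s$.

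Let $K$ be the homotopy category of bounded complexes of graded $R$-bimodules. Juxtaposition denotes $\otimes_R$. The grading shift is $M(n)_i=M_{n+i}$, the cohomological shift is $[1]$, and
$$\operatorname{Hom}(X,Y)=\bigoplus_{n\in\mathbb Z}\hom_K(X,Y(n)).$$
Put $B_s=R\otimes_{R^s}R(1)$ and define
$$F_s=\big[\,B_s\xrightarrow{\ m_s\ }R(1)\,\big],\qquad E_s=\big[\,R(-1)\xrightarrow{\ \eta_s\ }B_s\,\big].$$
Here $B_s$ is in cohomological degree 0, $m_s$ is multiplication, and $\eta_s(1)=\frac12(\alpha_s\otimes1+1\otimes\alpha_s)$.

The statement of the theorem presupposes two facts, due to Rouquier [R1, Lemma 3.3 and Proposition 3.2].

* **Invertibility.** $F_sE_s\cong R\cong E_sF_s$ in $K$.
* **Braid relations.** $F_sF_tF_s\cdots\cong F_tF_sF_t\cdots$ in $K$, with $m$ factors on each side, whenever $st$ has finite order $m$.

The first is a rank-one computation, valid for every $V$. The second is a rank-two statement, and we consider those $V$ for which it holds. It says exactly that, for a reduced expression $w=s_1\cdots s_n$, the objects
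$$F_w=F_{s_1}\cdots F_{s_n},\qquad E_w=E_{s_1}\cdots E_{s_n}=F_{w^{-1}}^{-1}$$
depend only on $w$ up to isomorphism. As in [LW, §2.3], we take these facts as part of the definition of $F_w$ and $E_w$. We quote no other result about bimodules.

**Theorem (Rouquier's formula).** *Suppose that $V$ is faithful. For all $x,y\in W$ and $i\in\mathbb Z$,*
$$\operatorname{Hom}(F_x,E_y[i])\cong\begin{cases}R&\text{if }x=y\text{ and }i=0,\\0&\text{otherwise,}\end{cases}$$
*as graded left $R$-modules, and also as graded right $R$-modules.*

This contains [LW, Theorem 1.1] in both settings of that paper: the complex geometric representation, and reflection faithful representations in characteristic $\ne2$.

### Earlier proofs

Rouquier [R2] obtained the formula for Weyl groups from category $\mathcal O$ and conjectured it in general. The general proofs known to me are the following.

* Libedinsky and Williamson [LW] use support filtrations, Soergel's Hom formula and "hin-und-her" lemma [S], and a result on singular Soergel bimodules [W]. They pass to the geometric representation by a comparison theorem [L2].
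* Makisumi [Mk] identifies $F_x$ and $E_y$ with standard and costandard sheaves on a moment graph. This uses Fiebig's equivalence between Soergel bimodules and Braden–MacPherson sheaves, and a recollement formalism.
* Achar, Riche and Vay [ARV] construct a recollement for the diagrammatic Hecke category, using the double leaves basis theorem [L1, EW].
* Maltoni [Ma] computes the Hom complex in the diagrammatic category, using the light leaves basis.

The two diagrammatic proofs also allow non-faithful realizations, where the diagrammatic category differs from the category of bimodules.

Gorsky, Hogancamp, Mellit and Nakagane [GHMN, Appendix A] observed that the formula follows from the special case in which one of $x,y$ is the identity. In type A, that case follows from a Markov move.

### What is new

Each general proof above depends on a structure theorem for morphisms in the Hecke category. The new part of this paper is Proposition 3, a direct proof of the case $x=e$ for every Coxeter group that needs no such theorem. It uses only the left exactness of $\operatorname{Hom}(R,-)$ and an induction on length.

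The idea is as follows. Remove the degree-zero term from $E_y$. What remains is built from shorter words, so by induction $\operatorname{Hom}(R,-)$ commutes with taking its cohomology. Left exactness then takes care of the removed term.

The other ingredients are known. Lemma 1 is standard, and Section 4 is a version of the reduction in [GHMN]. Both are proved in full.

## 2. Three standard facts

For $w\in W$, let $R_w$ be the left module $R$ with right action $m\cdot f=m\,w(f)$. Then $R_xR_y\cong R_{xy}$.

**Lemma 1.** *Let $s\in S$ and $y\in W$.*

*(a) For every $X\in K$ there is a distinguished triangle $X(-1)\to XB_s\to XE_s\to X(-1)[1]$.*

*(b) If $ys<y$, then $E_yB_s\cong E_{ys}B_s(1)$ in $K$.*

*(c) $H^0(E_y)\cong R_y(\ell(y))$, and $H^i(E_y)=0$ for $i\neq0$.*

*Proof.* Part (a) holds because $E_s$ is the cone of $\eta_s$.

As a left module, $B_s$ is free on $1\otimes1$ and $\eta_s(1)$. Hence the sequence of bimodules
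$$0\to R(-1)\xrightarrow{\ \eta_s\ }B_s\xrightarrow{\ \mu_s\ }R_s(1)\to0,\qquad \mu_s(f\otimes g)=f\,s(g),$$
is exact. The map $f\mapsto f\otimes1$ splits it as a sequence of $(R,R^s)$-bimodules. So the chain map $\mu_s\colon E_s\to R_s(1)$ is a homotopy equivalence of complexes of $(R,R^s)$-bimodules.

Applying $-\otimes_{R^s}R(1)$ to this equivalence gives $E_sB_s\cong B_s(1)$ in $K$. If $ys<y$, then $E_y\cong E_{ys}E_s$, and (b) follows.

Applying $X\otimes_R-$ instead shows that $XE_s\to XR_s(1)$ is a quasi-isomorphism for every $X\in K$. Since tensoring with $R_s$ only twists the right action, (c) follows by induction on $\ell(y)$. ∎

## 3. The case $x=e$

For a graded bimodule $M$, put
$$\Gamma M=\{m\in M: fm=mf\text{ for all }f\in R\}.$$
The functor $\Gamma$ is additive and left exact. Applied termwise to complexes, it preserves homotopies and cones, and
$$\operatorname{Hom}(R,X[i])=H^i(\Gamma X).\tag{1}$$
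If $m\in\Gamma R_w$, then $m\,(f-w(f))=0$ for all $f\in R$. Since $R$ is a domain and $V$ is faithful,
$$\Gamma R_w=0\qquad\text{for }w\ne e.\tag{2}$$

Call a complex $X\in K$ **good** if

* $H^i(X)=0$ and $H^i(\Gamma X)=0$ for all $i\ne0$, and
* the natural map $H^0(\Gamma X)\to\Gamma H^0(X)$, induced by $\Gamma X\subseteq X$, is bijective.

Goodness is preserved by isomorphism in $K$ and by grading shifts.

**Lemma 2.** *If $X'\to X\to X''\to X'[1]$ is a distinguished triangle and $X'$ and $X''$ are good, then $X$ is good.*

*Proof.* The long exact cohomology sequences give the required vanishing. With the left exactness of $\Gamma$, they also give a commutative diagram with exact rows:
$$\begin{array}{ccccccccc}
0&\to&H^0(\Gamma X')&\to&H^0(\Gamma X)&\to&H^0(\Gamma X'')&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\Gamma H^0(X')&\to&\Gamma H^0(X)&\to&\Gamma H^0(X'').
\end{array}$$
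The outer vertical maps are bijective. By the snake lemma, so is the middle one. ∎

**Proposition 3.** *For all $y\in W$, $r\ge0$ and $t_1,\dots,t_r\in S$, the complex $X=E_yB_{t_1}\cdots B_{t_r}$ is good.*

*Proof.* Put $n=\ell(y)+r$. We use induction on the pair $(n,r)$, ordered lexicographically. If $r>0$, write $s=t_1$ and $B'=B_{t_2}\cdots B_{t_r}$, so that $X=E_yB_sB'$.

*Case 1: $r>0$ and $ys<y$.* By Lemma 1(b), $X\cong E_{ys}B_sB'(1)$. The right side has pair $(n-1,r)$, so it is good.

*Case 2: $r>0$ and $ys>y$.* Lemma 1(a), tensored with $B'$, gives a distinguished triangle
$$E_yB'(-1)\to X\to E_{ys}B'\to E_yB'(-1)[1].$$
The first and third terms have pairs $(n-1,r-1)$ and $(n,r-1)$. They are good, so $X$ is good by Lemma 2.

*Case 3: $r=0$.* The complex $E_e=R$ is good. So let $y=s_1\cdots s_n$ be a reduced expression with $n\geq1$.

Each $E_s$ contains $B_s$ as a termwise split subcomplex, with quotient $R(-1)[1]$. Therefore the complexes
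$$X_j=E_{s_1}\cdots E_{s_j}\,B_{s_{j+1}}\cdots B_{s_n}\qquad(0\le j\le n)$$
form a termwise split filtration $X_0\subset X_1\subset\dots\subset X_n=E_y$. Its first term is the bimodule $B=B_{s_1}\cdots B_{s_n}$ in degree 0, and
$$(X_j/X_{j-1})[-1]\cong E_{s_1\cdots s_{j-1}}\,B_{s_{j+1}}\cdots B_{s_n}(-1).$$
The right side has pair $(n-1,n-j)$, so it is good. Termwise split short exact sequences give distinguished triangles. Repeated use of Lemma 2 therefore shows that
$$Y=(E_y/B)[-1]$$
is good.

Now consider the distinguished triangle $Y\to B\to E_y\to Y[1]$. By Lemma 1(c), its cohomology sequence is
$$0\to H^0(Y)\to B\to R_y(n)\to0.$$
Since $\Gamma$ is left exact and $\Gamma R_y=0$, the map $\Gamma H^0(Y)\to\Gamma B$ is bijective. Since $Y$ is good, this says that $\Gamma Y\to\Gamma B$ is a quasi-isomorphism. Its cone $\Gamma E_y$ is therefore acyclic.

Finally, $E_y$ has cohomology only in degree 0, and $\Gamma H^0(E_y)=0$, by Lemma 1(c) and (2). So $E_y$ is good. ∎

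In particular, $\Gamma E_y$ is acyclic for $y\ne e$, while $\Gamma E_e=R$. By (1), this is the theorem for $x=e$.

## 4. The general case

We prove the statement for left modules by induction on $\ell(x)$, for all $y$ and $i$ at once. Suppose that it holds for $x$, and let $xs>x$. For $X\in K$, write
$$h^i(X)=\operatorname{Hom}(F_x,X[i]).$$
Tensoring on the right with $E_s$ is an autoequivalence of $K$, and it is left $R$-linear on morphisms. Since $F_{xs}E_s\cong F_x$, it gives
$$\operatorname{Hom}(F_{xs},E_y[i])\cong h^i(E_yE_s).$$
We have $xs=y$ if and only if $x=ys$. So it suffices to show that
$$h^i(E_yE_s)\cong h^i(E_{ys}).$$

If $ys>y$, this is immediate from $E_yE_s\cong E_{ys}$.

If $ys<y$, then $y\ne x$, because $xs>x$. By induction, $h^j(E_y)=0$ for all $j$. Lemma 1(a) gives distinguished triangles
$$E_y(-1)\to E_yB_s\to E_yE_s\xrightarrow{[1]},\qquad\quad E_{ys}(-1)\to E_{ys}B_s\to E_y\xrightarrow{[1]}.$$
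Using in turn the first triangle, Lemma 1(b) and the second triangle, we get
$$h^i(E_yE_s)\cong h^i(E_yB_s)\cong h^i(E_{ys}B_s)(1)\cong h^i(E_{ys}).$$
This completes the induction.

Exchanging the left and right actions on bimodules sends $F_x$ to $F_{x^{-1}}$ and $E_y$ to $E_{y^{-1}}$. This gives the statement for right modules and proves the theorem. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**Faithfulness is necessary.** The assignment $1\mapsto\frac12(\alpha_s\otimes1-1\otimes\alpha_s)$ defines a chain map $R_s(-1)\to E_s$. Its composite with $\mu_s$ is multiplication by $\alpha_s$. Tensoring these maps along a reduced expression for $w$ gives chain maps
$$R_w(-\ell(w))\to E_w\to R_w(\ell(w)).$$
Their composite is multiplication by a product of nonzero linear forms, so $\operatorname{Hom}(R_w,E_w)\ne0$. If some $w\ne e$ acts trivially on $V$, then $R_w=F_e$, and the formula fails for the pair $(e,w)$.

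Thus, whenever the complexes $F_w$ are defined, *Rouquier's formula holds if and only if $V$ is faithful*. In particular, invertibility and the braid relations do not by themselves imply it. For example, they hold for the infinite dihedral group acting through a finite dihedral quotient, where the formula fails.

**Soergel's Hom formula is a by-product.** Write the Hecke algebra over $\mathbb Z[v^{\pm1}]$ in the basis $(T_w)$, normalized so that $b_s=T_s+v^{-1}$ satisfies $T_sb_s=vb_s$. Give $R(n)$ graded rank $v^n$. For faithful $V$, the module
$$\operatorname{Hom}(R,E_yB_{t_1}\cdots B_{t_r})$$
is graded free, and its graded rank is the coefficient of $T_e$ in $T_yb_{t_1}\cdots b_{t_r}$.

This follows by the induction of Proposition 3. For $r=0$ it is the theorem. Case 1 matches the identity $T_yb_s=vT_{ys}b_s$ for $ys<y$. In Case 2, the top row of the diagram in Lemma 2 is an extension of graded free modules, and it matches $T_yb_s=v^{-1}T_y+T_{ys}$ for $ys>y$. Taking $y=e$ recovers Soergel's formula [S] for morphisms from $R$ to a Bott–Samelson bimodule.

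## References

[ARV] P. Achar, S. Riche, C. Vay, *Mixed perverse sheaves on flag varieties for Coxeter groups*, Canad. J. Math. 72 (2020); arXiv:1802.07651.

[EW] B. Elias, G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016); arXiv:1309.0865.

[GHMN] E. Gorsky, M. Hogancamp, A. Mellit, K. Nakagane, *Serre duality for Khovanov–Rozansky homology*, Selecta Math. 25 (2019); arXiv:1902.08281.

[L1] N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra 320 (2008).

[L2] N. Libedinsky, *Équivalences entre conjectures de Soergel*, J. Algebra 320 (2008).

[LW] N. Libedinsky, G. Williamson, *Standard objects in 2-braid groups*, Proc. London Math. Soc. 109 (2014), 1264–1280; arXiv:1205.4206.

[Ma] L. Maltoni, *Soergel calculus with patches*, arXiv:2201.03347.

[Mk] S. Makisumi, *Mixed modular perverse sheaves on moment graphs*, arXiv:1703.01571.

[R1] R. Rouquier, *Categorification of the braid groups*, arXiv:math/0409593. Published as part of *Categorification of $\mathfrak{sl}_2$ and braid groups*, Contemp. Math. 406 (2006). Numbering refers to the arXiv version.

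[R2] R. Rouquier, *Derived equivalences and finite dimensional algebras*, Proceedings of the ICM (Madrid, 2006), vol. II.

[S] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007), 501–525.

[W] G. Williamson, *Singular Soergel bimodules*, Int. Math. Res. Not. (2011).
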